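\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bfseries Lower Bounds for Moments of Dirichlet Series\\ without an Euler Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gun, Kumar and Thakur showed that the $2k$-th moment of the $L$-function of a suitable multiplicative function $f$ is $\gg T(\log T)^{N_fk^2}$. We prove this bound for $\frac12<k\le1$ for every Dirichlet series of polynomial growth in $\sigma\ge\frac12$ whose coefficients have modulus at least $|f(n)|$, whatever their arguments. For $0<k\le\frac12$ and divisor-bounded coefficients we prove it up to a power of $\log\log\log T$. For Euler products and their linear combinations we obtain it for all real $k>0$, without the earlier hypotheses on roots and on orthogonality. The main tool is a form of Helson's inequality that holds on the interval $[T,2T]$.
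\end{abstract}

\section{INTRODUCTION}

For a Dirichlet series $F(s)=\sum a(n)n^{-s}$ that continues to the critical line, and for real $k>0$, put
$$
M_k(T;F)=\int_T^{2T}|F(\tfrac12+it)|^{2k}\,dt .
$$
If $F=L(s,f)$ is an $L$-function whose coefficients satisfy
\begin{equation}\label{eq:mertens}
\sum_{p\le x}\frac{|f(p)|^2}{p}=N_f\log\log x+O(1)\qquad(x\ge2),
\end{equation}
then $M_k(T;F)$ is conjectured to have order $T(\log T)^{N_fk^2}$. Our subject is the lower bound
\begin{equation}\label{eq:main}
M_k(T;F)\gg T(\log T)^{N_fk^2}.
\end{equation}

For the Riemann zeta function, \eqref{eq:main} is due to Ramachandra \cite{Ram} and Heath-Brown \cite{HB} for rational $k$, to Radziwi\l\l{} and Soundararajan \cite{RS} for real $k\ge1$, and to Heap and Soundararajan \cite{HS} for all $k>0$. Akbary and Fodden \cite{AF} treated general $L$-functions with rational $k$. Gun, Kumar and Thakur \cite{GKT} recently proved \eqref{eq:main} for all $k>0$ when $f$ is multiplicative and the coefficients of every root $L(s,f)^{1/r}$ obey two growth conditions. Their theorem covers all cuspidal automorphic $L$-functions over $\mathbb Q$, since Jiang \cite{Jiang} has proved Hypothesis~H. Hagen \cite{Hagen} used a related method for mixed moments of $L$-functions of degree at most two.

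For real $k$, these arguments build Dirichlet polynomials that imitate powers of $F$ from its Euler product. There is reason to think that the Euler product is not the true cause of \eqref{eq:main}. If one fixes a partial sum of $F$ and lets $T\to\infty$, then inequalities of Helson's type \cite{Hel} produce the exponent $k^2$, for $k\le1$, from the moduli of the coefficients alone; see \cite{BHS,BBSSZ}. Those inequalities use the exact independence of the numbers $p^{-it}$, which is lost when the length of the sum is a power of $T$. In this article we prove inequalities of this type on $[T,2T]$.

Call a non-zero Dirichlet series $F(s)=\sum a(n)n^{-s}$ \emph{admissible} if it converges absolutely in some half-plane, continues meromorphically to $\sigma\ge\frac12$ with finitely many poles, and satisfies $F(s)\ll|t|^{O(1)}$ as $|t|\to\infty$, uniformly for $\sigma\ge\frac12$. Let $\cM$ be the class of multiplicative functions $f$ that satisfy \eqref{eq:mertens} with some $N_f>0$ and, for some $\theta<\frac12$,
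\begin{equation}\label{eq:growth}
f(n)\ll n^\theta,\qquad \sum_p\sum_{m\ge2}\frac{|f(p^m)|^2}{p^m}<\infty .
\end{equation}
We write $\tau_\alpha(n)$ for the coefficients of $\zeta(s)^\alpha$, and $\tau=\tau_2$. Throughout, $T$ is sufficiently large.

\begin{thm}\label{thm:main}
Let $f\in\cM$, and let $F(s)=\sum a(n)n^{-s}$ be admissible, with
$$
|a(n)|\ge|f(n)|\quad\text{for all square-free }n .
$$
\begin{enumerate}
\item[(a)] The bound \eqref{eq:main} holds for $\frac12<k\le1$. If $a$ is multiplicative, it holds for all $k>\frac12$.
\item[(b)] If $a(n)\ll\tau(n)^A$ for some $A>0$, then for $0<k\le\frac12$,
$$
M_k(T;F)\gg\frac{T(\log T)^{N_fk^2}}{(\log\log\log T)^{4N_f}} .
$$
\item[(c)] If $a=f$, then \eqref{eq:main} holds for all $k>0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (c) contains the main theorem of \cite{GKT}. There \eqref{eq:growth} is assumed for the coefficients of $L(s,f)^{1/r}$ for every $r\ge1$, which forces the Euler factors to be zero-free in $\sigma>\theta$. We use only $r=1$. In part (a), nothing is assumed about the arguments of the $a(n)$ or, beyond admissibility, about how large they are.
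\end{rmk}

\begin{rmk}
Take $|a(n)|=1$. The order in (a) is attained by $\zeta(s)$, by \cite{HRS}. So for $\frac12<k\le1$ the zeta function has the smallest moments, up to a constant, among admissible series with unimodular coefficients. The first assertion of (a) fails for $1<k\le2$. Indeed, by Heap and Sahay \cite{HSa} and Hurwitz's functional equation, $F(s)=\sum e^{2\pi in\sqrt2}n^{-s}$ has $M_k(T;F)\ll T(\log T)^k$ in that range.
\end{rmk}

\begin{rmk}
One would like (a) for all $0<k\le1$. We fall short of this: for $k\le\frac12$ and arbitrary arguments, we have not been able to remove the factor $(\log\log\log T)^{4N_f}$ or the divisor bound from (b).
\end{rmk}

Parts (a) and (b) come from an inequality in which no multiplicative function $f$ appears. Given $N\ge3$, split the primes up to $N$ into the blocks
$$
\cP_j=\{p:\ N^{e^{-j}}<p\le N^{e^{1-j}}\}\qquad(j\ge1).
$$
Let $\Omega_j(n)$ count the prime factors of $n$ in $\cP_j$ with multiplicity, and put
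$$
\cR(N,R)=\{n\le N:\ \Omega_j(n)\le Rj\ \text{ for all }j\}.
$$
When $R$ is large, this set omits only a small proportion of the integers up to $N$.

\begin{thm}\label{thm:helson}
Let $F(s)=\sum a(n)n^{-s}$ be admissible.
\begin{enumerate}
\item[(a)] Let $\frac12<k\le1$ and $R\ge1$. There is $\delta=\delta(k,R)>0$ such that, with $N=T^\delta$,
$$
M_k(T;F)\gg_k T\Bigg(\sum_{\substack{n\le\sqrt N\\ n\in\cR(N,R)}}\frac{|a(n)|^2}{n\,\tau_{1/k}(n)}\Bigg)^{k}.
$$
\item[(b)] Let $0<k<1$ and $a(n)\ll\tau(n)^A$. With $\log x=\log T/(\log\log\log T)^{9+2/k}$,
$$
M_k(T;F)\gg_k T\Bigg(\sum_{n\le x}\frac{|a(n)|^2}{n\,\tau_{1/k}(n)}\Bigg)^{k}.
$$
\end{enumerate}
\end{thm}

In Section \ref{sec:linear} we extend Theorem \ref{thm:main}(c) to linear combinations of Euler products, with no orthogonality assumption. We record two consequences of these results.

\begin{cor}\label{cor:aut}
Let $\pi$ be a unitary cuspidal automorphic representation of $\mathrm{GL}_d(\mathbb A_{\mathbb Q})$, and let $\xi(n)$ be any numbers of modulus $1$ for which $F(s)=\sum\xi(n)\lambda_\pi(n)n^{-s}$ is admissible. Then $M_k(T;F)\gg T(\log T)^{k^2}$ for $\frac12<k\le1$.
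\end{cor}

\begin{cor}\label{cor:ded}
Let $K_1,\dots,K_r$ be number fields with distinct Dedekind zeta functions, all contained in a finite Galois extension $L/\mathbb Q$ with group $G$. Put $H_i=\mathrm{Gal}(L/K_i)$ and $N_*=\max_i\#H_i\backslash G/H_i$. If $F=\sum c_i\zeta_{K_i}$ with all $c_i\ne0$, then $M_k(T;F)\gg T(\log T)^{N_*k^2}$ for all $k>0$.
\end{cor}

Implied constants in Theorem \ref{thm:main}, in the corollaries and in Sections \ref{sec:main} and \ref{sec:linear} may depend on $k$ and on the series and multiplicative functions involved.

\section{SETUP AND PLAN OF PROOF}\label{sec:setup}

Put $q=2k$. Let $X(p)=e^{i\vartheta_p}$, for $p\le N$, be independent and uniform on the unit circle, and extend $X$ multiplicatively to the positive rationals composed of these primes. Write $\|g\|_q=(\E|g|^q)^{1/q}$.

A \emph{polynomial} is a finite sum $P=\sum c(m/n)X(m/n)$ over reduced fractions. Its \emph{height} is the largest $mn$ that occurs, so heights are submultiplicative. It is a \emph{Dirichlet polynomial} if only integers up to $N$ occur. The coefficients of a \emph{vector} polynomial lie in a finite-dimensional Hilbert space, with norm $|\cdot|$. We also regard polynomials as functions of $t$ by setting $X(p)=p^{-it}$.

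Fix a Schwartz probability density $\Phi$ with $\int\Phi(x)e^{-ix\xi}dx=0$ for $|\xi|\ge1$, and put
$$
w(t)=\frac2{T^{3/2}}\int_{5T/4}^{7T/4}\Phi\Big(\frac{t-x}{\sqrt T}\Big)dx,\qquad \av{g}=\int_{-\infty}^\infty g(t)w(t)\,dt .
$$
Then $w$ is a probability density, $w\le2/T$, and its mass outside $[\frac65T,\frac95T]$ is $O_B(T^{-B})$ for every $B$. Since $|\log(m/n)|\ge1/\max(m,n)$ for $m\neq n$,
\begin{equation}\label{eq:orth}
\av P=\E P\qquad\text{for every polynomial $P$ of height at most }\sqrt T .
\end{equation}

The inequality that we wish to transfer to $[T,2T]$ is the following. It is due to Helson \cite{Hel} for $k=\frac12$, and rests on a theorem of Kulikov \cite{Kul} in general.

\begin{lem}\label{lem:HK}
For $0<k\le1$ and $D=\sum c(n)X(n)$ we have $\big(\sum|c(n)|^2/\tau_{1/k}(n)\big)^k\le\E|D|^{q}$.
\end{lem}

\begin{proof}
Kulikov proved that $\sum_m|c_m|^2\binom{m+2/q-1}{m}^{-1}\le\|\sum_m c_mz^m\|_{H^q}^2$ for $0<q\le2$. This is the case of one prime. In general write $D=\sum_mD_mX(p)^m$, with $D_m$ independent of $X(p)$. Induction on the number of primes, Minkowski's inequality and the case of one prime give, in turn,
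$$
\sum_n\frac{|c(n)|^2}{\tau_{1/k}(n)}\le\sum_m\frac{\|D_m\|_q^2}{\tau_{1/k}(p^m)}
\le\Big\|\Big(\sum_m\frac{|D_m|^2}{\tau_{1/k}(p^m)}\Big)^{1/2}\Big\|_q^2\le\|D\|_q^2 .
$$
\end{proof}

Fix a smooth $\eta:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[0,\frac12]$, and set
$$
F_N=\sum_{n\le N}\frac{a(n)}{\sqrt n}\,\eta\Big(\frac{\log n}{\log N}\Big)X(n).
$$
The next lemma plays the part of Heath-Brown's convexity argument \cite{HB}. It is the only place where the continuation of $F$ is used.

\begin{lem}\label{lem:trunc}
If $F$ is admissible, $0<k\le1$ and $3\le N\le T$, then
$$
\av{|F_N|^q}\le C_kT^{-1}M_k(T;F)+O_{F,k}(T^{-1}).
$$
\end{lem}

It remains to compare $\av{|D|^q}$ with $\E|D|^q$ for a Dirichlet polynomial $D$. As there is no Euler product from which to build an amplifier, we construct test functions on the torus from $D$ itself. We then replace them by polynomials of small height, one block $\cP_j$ at a time. Limiting the number of prime factors in each block is an idea from \cite{Harper,HRS,HS}. For $q>1$ duality is available, and $D$ may be arbitrary.

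\begin{lem}\label{lem:dual}
Let $\frac12<k\le1$ and $R\ge1$. There is $\delta=\delta(k,R)\in(0,1)$ such that, if $N\le T^\delta$, every Dirichlet polynomial $D=\sum c(n)X(n)$ satisfies
$$
\av{|D|^q}\ge\frac1{16}\Bigg(\sum_{n\in\cR(N,R)}\frac{|c(n)|^2}{\tau_{1/k}(n)}\Bigg)^k .
$$
\end{lem}

For smaller $q$ we need control of derivatives. Put $\partial_p=\partial/\partial\vartheta_p$ and $\nabla_j=(\partial_p)_{p\in\cP_j}$. For a finitely supported sequence $\br=(r_j)$ of non-negative integers, put $\nabla^{\br}=\prod_j\nabla_j^{r_j}$, and write $b^{\br}=\prod_jb_j^{r_j}$ for any sequence $(b_j)$. The operator $\nabla_j$ maps vector polynomials to vector polynomials. It multiplies the norm of the coefficient of $X(n)$ by $(\sum_{p\in\cP_j}v_p(n)^2)^{1/2}$, where $v_p(n)$ is the exponent of $p$ in $n$.

\begin{lem}\label{lem:transfer}
Let $0<k<1$, $0<\eps<1$ and $b_j\ge1$. Suppose that
\begin{equation}\label{eq:length}
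\log T\ge C\log N\sum_{j\ge1}j^{5+2/k}e^{-j}\,b_j^2\log^2(2b_j),
\end{equation}
where $C=C(k,\eps)$ is sufficiently large. Let $u$ be a vector Dirichlet polynomial with
\begin{equation}\label{eq:B}
\|\nabla^{\br}u\|_q\le b^{\br}\|u\|_q\qquad\text{for all }\br .
\end{equation}
\begin{enumerate}
\item[(i)] If $u=D$ is scalar, then $\av{|D|^q}\ge(1-\eps)\E|D|^q$.
\item[(ii)] Let $u=(D_m)_m$, where the indices $m$ are positive integers free of the primes on which $u$ depends. If $D=\sum_mX(m)D_m$ is a Dirichlet polynomial, then $\av{|D|^q}\le(1+\eps)\E|u|^q$.
\end{enumerate}
\end{lem}

We verify \eqref{eq:B} with two Bernstein inequalities, whose constants do not depend on the number of primes.

\begin{lem}\label{lem:bern}
Let $0<k<1$ and $d\ge1$. Let $v$ be a vector Dirichlet polynomial supported on integers with $\Omega_j(n)\le d$.
\begin{enumerate}
\item[(i)] We have $\|\nabla_jv\|_q\ll_kd\,\|v\|_q$.
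\item[(ii)] If also $v_p(n)\le1$ on the support for all $p\in\cP_j$, then
$$
\|\nabla_jv\|_q\ll_k\sqrt d\,\Big(\|v\|_q+\big\|\max_{p\in\cP_j}|\partial_pv|\big\|_q\Big).
$$
\end{enumerate}
\end{lem}

By (i), a vector polynomial supported on $\cR(N,R)$ satisfies \eqref{eq:B} with $b_j\asymp_kRj$, and then \eqref{eq:length} holds for $N\le T^{\delta(k,\eps,R)}$. In particular $\av{|D|^q}=(1+O(\eps))\E|D|^q$ for every $D$ supported on $\cR(N,R)$. This is a mean value theorem for Dirichlet polynomials with a real exponent.

\begin{proof}[Proof of Theorem \ref{thm:helson}]
For large $T$, both sums in the theorem include the least $n$ with $a(n)\ne0$. They are therefore $\gg_F1$, and errors $o(1)$ can be absorbed. Part (a) now follows from Lemma \ref{lem:trunc} and Lemma \ref{lem:dual} with $D=F_N$.

For (b), put $N=x^2$, $y=\exp(\sqrt{\log N})$ and $d=C_A\log\log T$, with $C_A$ large. Form $D$ by deleting from $F_N$ the terms for which $\Omega(n)>d$, or $p^2\mid n$ for some $p>y$. By \eqref{eq:orth},
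\begin{equation}\label{eq:discard}
\av{|F_N-D|^2}=\E|F_N-D|^2\ll_F\Big(\big(\tfrac32\big)^{-d}+\frac1y\Big)\sum_{n\le N}\frac{\tau(n)^{2A}(3/2)^{\Omega(n)}}{n}=o(1),
\end{equation}
since the last sum is $(\log N)^{O_A(1)}$. Lemma \ref{lem:HK} gives
\begin{equation}\label{eq:Dlow}
\E|D|^q\ge\Big(\sum_{n\le x}\frac{|a(n)|^2}{n\,\tau_{1/k}(n)}-o(1)\Big)^k\gg_{F,k}1 .
\end{equation}

Let $J=\lceil3\log d\rceil$. Put $\beta_j=e^{j/2}$ for $j\le J$, and $\beta_j=e^{j/3}$ for $j>J$. Take $n$ in the support of $D$. If $j\le J$, the primes of $\cP_j$ exceed $y$, so each divides $n$ at most once; also $\Omega_j(n)<e^j=\beta_j^2$ because $n\le N$. If $j>J$, then $\Omega_j(n)\le d\le\beta_j$. Hence the coefficient of $X(n)$ in $\nabla^{\br}D$ has norm $\ll_F\beta^{\br}\tau(n)^An^{-1/2}$.

Any $v=\sum c(n)X(n)$ satisfies $\E|v|^4=\E|v\otimes v|^2\le(\sum\tau(n)|c(n)|^2)^2$, by Cauchy--Schwarz. So, uniformly in $\br$,
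$$
\E\max_{p>y}|\partial_p\nabla^{\br}D|^4\ll_F(\beta^{\br})^4(\log N)^{O_A(1)}\sum_{p>y}\frac1{p^2}=o\big((\beta^{\br})^4\big).
$$
With \eqref{eq:Dlow} this gives $\|\max_{p>y}|\partial_p\nabla^{\br}D|\|_q\le\beta^{\br}\|D\|_q$. Lemma \ref{lem:bern}(ii) for $j\le J$, and Lemma \ref{lem:bern}(i) for $j>J$, now show that
$$
\|\nabla_j\nabla^{\br}D\|_q\ll_k\beta_j\big(\|\nabla^{\br}D\|_q+\beta^{\br}\|D\|_q\big).
$$
By induction, $D$ satisfies \eqref{eq:B} with $b_j=\Gamma\beta_j$ for some $\Gamma=\Gamma(k)\ge1$. The sum in \eqref{eq:length} is then $\ll_kJ^{8+2/k}$, and $J\le4\log\log\log T$. So \eqref{eq:length} holds with $\eps=\frac12$, and $\av{|D|^q}\ge\frac12\E|D|^q$. Combining this with \eqref{eq:discard}, \eqref{eq:Dlow} and Lemma \ref{lem:trunc} proves (b).
\end{proof}

\section{PROOF OF LEMMA \ref{lem:trunc}}

Put $h=1/\log N$. The Poisson kernel $P_h(x)=\pi^{-1}h/(h^2+x^2)$ satisfies
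\begin{equation}\label{eq:peetre}
P_h(x+h\xi)\le2(1+\xi^2)P_h(x).
\end{equation}
The entire function $\widetilde\eta(z)=\int\eta(x)e^{zx}dx$ is $\ll_Be^{|\Re z|}(1+|z|)^{-B}$ for every $B$, and for any real $c$,
\begin{equation}\label{eq:mellin}
\eta(h\log n)=\frac1{2\pi i}\int_{(c)}\widetilde\eta(z)n^{-hz}\,dz .
\end{equation}

Let $t\in[\frac65T,\frac95T]$. Insert \eqref{eq:mellin} into $F_N(t)$, with $c$ a fixed multiple of $\log N$ for which the series converges absolutely. Truncate the integral at $|\Im z|=T/10$ and move the remaining segment to $\Re z=1$. No pole is crossed, and we obtain
\begin{equation}\label{eq:conv}
|F_N(t)|\le\int_{|\xi|\le T/10}\big|F\big(\tfrac12+h+i(t+h\xi)\big)\widetilde\eta(1+i\xi)\big|\,d\xi+O_{F,k}(T^{-1/q}).
\end{equation}

Let $Q$ be a monic polynomial that cancels the poles of $F$. For $t'\in[\frac{11}{10}T,\frac{19}{10}T]$ and a large integer $B$, the function
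$$
G(s)=F(s)\frac{Q(s)}{(s+1)^{\deg Q}}\Big(1+\frac{s-\frac12-it'}{\sqrt T}\Big)^{-B}
$$
is bounded and holomorphic in $\sigma\ge\frac12$. Hence the subharmonic function $|G|^q$ is at most the Poisson integral of its boundary values. If $B$ is large in terms of $F$ and $k$, these values are $O_{F,k}(T^{-1})$ at ordinates outside $[T,2T]$. Put $g(x)=|F(\frac12+ix)|^q\mathbf 1_{[T,2T]}(x)$. Then
$$
|F(\tfrac12+h+it')|^q\le2(P_h*g)(t')+O_{F,k}(T^{-1}).
$$
Use this with $t'=t+h\xi$ in \eqref{eq:conv}, and apply \eqref{eq:peetre}. Since $(1+\xi^2)^{1/q}\widetilde\eta(1+i\xi)$ is integrable,
$$
|F_N(t)|^q\le C_k(P_h*g)(t)+O_{F,k}(T^{-1}).
$$
Now integrate against $w\le2/T$. The points $t\notin[\frac65T,\frac95T]$ are negligible, because $F_N(t)\ll T^{O_F(1)}$. \qed

\section{PROOF OF LEMMA \ref{lem:dual}}

For a frequency $\alpha\in\mathbb Z^n$ write $|\alpha|_1=\sum|\alpha_i|$. The following construction is a dual form of an argument that Mendel and Naor \cite{MN} and Eskenazis and Ivanisvili \cite{EI} used on the discrete cube.

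\begin{lem}\label{lem:mult}
Let $m\ge4$, $d\ge1$ and $0<\eps<1$. There are $C=C(m)$ and $\psi:\mathbb Z_{\ge0}\to\mathbb C$ with
$$
|\psi(l)-1|\le\eps\quad(l\le d),\qquad\psi(l)=0\quad\big(l\ge(2d/\eps)^C\big),
$$
such that, on every torus $\mathbb T^n$, the Fourier multiplier $\psi(|\alpha|_1)$ has norm at most $1+\eps$ on $L^2$ and on $L^m$.
\end{lem}

\begin{proof}
Let $S_z$ be the multiplier $z^{|\alpha|_1}$. It is a contraction on $L^2$ for $|z|\le1$. For $0\le z<1$ it is convolution with a product of Poisson kernels, hence a contraction on $L^\infty$. By Stein's interpolation theorem \cite[Ch.~III]{Stein}, $S_z$ is a contraction on $L^m$ whenever $z=e^{-\zeta}$ with $|\arg\zeta|\le\pi/m$.

These points $z$, together with $0$, cover a disc about $0$, a neighbourhood of $(0,1)$, and a small sector with vertex $1$ about that segment. So for some $c=c(m)\in(0,1)$ they cover the convex hull $\mathcal K$ of the point $1$ and the disc $|z|\le c$.

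Let $g$ be the Green function of the interior of $\mathcal K$ with pole at $0$. For $0<x\le\frac12$ it is positive and harmonic in the disc $|z-(1-x)|<cx$. Harnack's inequality gives $|\frac d{dx}\log g(1-x)|\le2/(cx)$, and hence $g(1-x)\gg_mx^{2/c}$. Take
$$
x=\frac{\eps}{2d},\qquad K=\Big\lceil\frac{\log(2/\eps)}{g(1-x)}\Big\rceil\le(2d/\eps)^C .
$$
If $Q\in\mathbb C[z]$ is divisible by $z^K$, the maximum principle gives
$$
|Q(1-x)|\le e^{-Kg(1-x)}\max_{\mathcal K}|Q|\le\tfrac\eps2\max_{\mathcal K}|Q| .
$$
By the Hahn--Banach theorem there is a complex measure $\nu$ on $\mathcal K$, of total variation at most $\eps/2$, with $\int z^l\,d\nu=(1-x)^l$ for all $l\ge K$. Put $\psi(l)=(1-x)^l-\int z^l\,d\nu$. The corresponding operator is $S_{1-x}-\int S_z\,d\nu$, and all the assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Let $q'=q/(q-1)\ge2$, and fix an even integer $m\ge\max(4,q')$. For each non-empty block, take $\psi_j$ from Lemma \ref{lem:mult} with $d=Rj$ and $\eps=1/(4j^2)$, and let it act in the variables of $\cP_j$. Let $\Psi$ be the product of these operators. It has norm at most $2$ on $L^2$ and on $L^m$, and its multiplier has modulus at least $\frac12$ at every $n\in\cR(N,R)$. Its range consists of polynomials of height at most $H$, where
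$$
\log H=\log N\sum_{j\ge1}(8Rj^3)^Ce^{1-j}\ll_{k,R}\log N .
$$
Choose $\delta$ so that $NH^m\le\sqrt T$. By \eqref{eq:orth}, the inequality
$$
\av{|\Psi G|^\gamma}^{1/\gamma}\le2\|G\|_\gamma
$$
holds for $\gamma=2$ and $\gamma=m$, for all $G\in L^\gamma$ of the torus. By the Riesz--Thorin theorem it holds for $\gamma=q'$. The multiplier of $\Psi$ is even, so
$$
|\E(G\,\Psi D)|=|\E(D\,\Psi G)|=|\av{D\,\Psi G}|\le2\av{|D|^q}^{1/q}\|G\|_{q'} .
$$
Thus $\|\Psi D\|_q\le2\av{|D|^q}^{1/q}$. Applying Lemma \ref{lem:HK} to $\Psi D$ finishes the proof.
\end{proof}

\section{PROOF OF LEMMA \ref{lem:transfer}}

We shall bound $|D|^2/(|D|^2+s)$ above and below by polynomials of small height, and then integrate over $s$. Sandwiching of this kind is familiar in the study of limited independence; see Kane \cite{Kane}. Here we need a weighted approximation theorem that is uniform in the dimension. Its proof expresses multipliers through the wave equation, as in \cite{CGT}, and uses a kernel of the type constructed by Ingham \cite{Ing}. Write $\|g\|_W^2=\E\,W|g|^2$, and let $|\alpha|$ be the Euclidean length of a frequency.

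\begin{lem}\label{lem:approx}
Let $B\ge1$ and $0<\eps<1$. On every torus $\mathbb T^n$ there is a Fourier multiplier $\Psi$, supported on frequencies with
$$
|\alpha|^2\ll(B/\eps)^2\log^2(2B/\eps),
$$
such that for all smooth $g$ and all smooth $W>0$ with $|\nabla W|\le2BW$,
$$
\|\Psi g\|_W\le(1+\eps)\|g\|_W,\qquad\|\Psi g-g\|_W\le\frac\eps B\|\nabla g\|_W .
$$
The implied constant is absolute.
\end{lem}

\begin{proof}
Let $v$ solve the wave equation $\ddot v=\sum\partial_i^2v$, with time variable $x$, and put $E(x)=\|\dot v\|_W^2+\|\nabla v\|_W^2$. Integration by parts gives $E'=-2\Re\,\E(\overline{\dot v}\,\nabla W\cdot\nabla v)$. So $|E'|\le2BE$, and $E(x)\le e^{2B|x|}E(0)$. Let $C_x$ be the multiplier $\cos(x|\alpha|)$. The initial data $(v,\dot v)=(0,g)$ and $(g,0)$ give, respectively,
\begin{equation}\label{eq:wave}
\|C_xg\|_W\le e^{B|x|}\|g\|_W,\qquad\|C_xg-g\|_W\le\frac{e^{B|x|}-1}{B}\|\nabla g\|_W .
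\end{equation}

For an integer $L\ge1$, let
$$
\rho(y)=\prod_{l=1}^L\Big(\frac{\sin(y/l)}{y/l}\Big)^2 .
$$
Then $\rho\le1$, and $\rho\gg1$ on $[-1,1]$. The Fourier transform of $\rho$ vanishes for $|\xi|\ge2\log(eL)$. Moreover $\rho(y)\le(l!/|y|^l)^2$ for each $l\le L$. By Stirling's formula, $\rho(y)\ll e^{-3|y|/2}$ for $|y|\le L$, and $\int_{|y|>L}\rho\ll e^{-L}$. Hence a random variable $Y$ with density proportional to $\rho\mathbf 1_{[-L,L]}$ satisfies, uniformly in $L$,
$$
\E e^{|Y|}\ll1,\qquad\E\cos(\xi Y)\ll e^{-L}\quad\text{for }|\xi|\ge2\log(eL).
$$

Let $Z$ be an independent standard normal variable. Put $h=c\eps/B$, where the absolute constant $c\in(0,1)$ is so small that $\E e^{Bh|Y+Z|}\le1+\eps/2$. The average $\Psi_0$ of $C_{h(Y+Z)}$ has multiplier $e^{-h^2|\alpha|^2/2}\,\E\cos(h|\alpha|Y)$. By \eqref{eq:wave}, it satisfies both inequalities of the lemma with $\eps/2$ in place of $\eps$. Let $\Psi$ be the restriction of this multiplier to $h|\alpha|\le2\log(eL)$. Then
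$$
\Psi_0-\Psi=\mathcal H\,\mathcal E\,\mathcal H,
$$
where $\mathcal H$ is the heat operator with multiplier $e^{-h^2|\alpha|^2/4}$, and the multiplier of $\mathcal E$ is $O(e^{-L})$ and vanishes at $\alpha=0$.

The logarithmic Sobolev inequality $\mathrm{Ent}(g^2)\le2\E|\nabla g|^2$ holds on the circle \cite{Wei}, and so on $\mathbb T^n$. We use two standard consequences \cite[Ch.~5]{BGL}. First, with $\gamma=2+h^2/2$, the operator $\mathcal H$ is a contraction from $L^2$ to $L^\gamma$, and from $L^{\gamma'}$ to $L^2$. Second, a real function $\phi$ with $\E\phi=0$ and $|\nabla\phi|\le B$ satisfies $\|e^{\pm\phi}\|_\nu\le e^{\nu B^2/2}$ for $\nu>0$.

Since $|\nabla\mathcal Hg|\le\mathcal H|\nabla g|$, the first consequence gives
$$
\|(\Psi_0-\Psi)g\|_\gamma\ll e^{-L}\min\big(\|\mathcal Hg\|_2,\|\nabla\mathcal Hg\|_2\big)\le e^{-L}\min\big(\|g\|_{\gamma'},\|\nabla g\|_{\gamma'}\big).
$$
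Scale $W$ so that $\phi=\frac12\log W$ has mean zero. Define $\nu$ by $\frac1\nu=\frac12-\frac1\gamma=\frac1{\gamma'}-\frac12$, so that $\nu\le10/h^2$. By H\"older's inequality, $\|\cdot\|_W\le\|e^\phi\|_\nu\|\cdot\|_\gamma$ and $\|\cdot\|_{\gamma'}\le\|e^{-\phi}\|_\nu\|\cdot\|_W$. Therefore
$$
\|(\Psi_0-\Psi)g\|_W\ll e^{10B^2/h^2-L}\min\big(\|g\|_W,\|\nabla g\|_W\big).
$$
Take $L=\lceil C(B/\eps)^4\rceil$ with $C$ a large absolute constant. Then the left side is at most $\eps/(2B)$ times the minimum, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
We may assume $u\ne0$. Let $\eps_1>0$ be small in terms of $k$ and $\eps$.

\emph{A slowly varying majorant.} Put $B_j=C_1j^{1/k}b_j$, with $C_1$ large in terms of $k$ and $\eps_1$, and
$$
\cA=\sum_{\br}\frac{|\nabla^{\br}u|^2}{(B^{\br})^2}.
$$
Since $k<1$, hypothesis \eqref{eq:B} gives
\begin{equation}\label{eq:Amean}
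\E\cA^k\le\sum_{\br}\frac{\E|\nabla^{\br}u|^q}{(B^{\br})^q}\le\prod_j\Big(1-\frac1{C_1^qj^2}\Big)^{-1}\E|u|^q\le(1+\eps_1)\E|u|^q .
\end{equation}
All terms of $\cA$ lie in one finite-dimensional space of polynomials, so this estimate shows that the series converges in that space. Also $\cA>0$ everywhere, as $u$ is real-analytic and non-zero. From $|\nabla_j|v|^2|\le2|v||\nabla_jv|$ and Cauchy--Schwarz, we have
\begin{equation}\label{eq:Agrad}
|u|^2\le\cA,\qquad|\nabla_ju|^2\le B_j^2\cA,\qquad|\nabla_j\cA|\le2B_j\cA .
\end{equation}

\emph{Reducing the height.} Let $\Psi_j$ be the operator of Lemma \ref{lem:approx} in the variables of $\cP_j$, with parameters $B_j$ and $\eps_1/j^2$. Let $\Psi=\prod_j\Psi_j$, the product being over non-empty blocks. Since $|\alpha|_1\le|\alpha|^2$ for integer vectors, each $\Psi g$ is a polynomial of height at most $H$, where
$$
\log H\ll_{k,\eps}\log N\sum_jj^{5+2/k}e^{-j}b_j^2\log^2(2b_j).
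$$
By \eqref{eq:length}, $N^2H^2\le\sqrt T$.

Fix $s>0$ and put $W=\cA+s$. By \eqref{eq:Agrad}, Lemma \ref{lem:approx} applies to $W$ in each block when the other variables are fixed. Telescoping the product gives
\begin{equation}\label{eq:Psi}
\|\Psi g-g\|_W\le\prod_j\Big(1+\frac{\eps_1}{j^2}\Big)\sum_j\|\Psi_jg-g\|_W\ll\eps_1\max_j\frac{\|\nabla_jg\|_W}{B_j}.
\end{equation}
We shall integrate over $s$ by means of
\begin{equation}\label{eq:int}
\frac{\sin\pi k}{\pi}\int_0^\infty\frac{s^{k-1}}{x+s}\,ds=x^{k-1}\qquad(x>0).
\end{equation}

\emph{Proof of} (i). Put $V_0=\overline D/W$ and $V=\Psi V_0$. By \eqref{eq:Agrad}, $|\nabla_jV_0|\le3B_j\sqrt{\cA}/W$. So \eqref{eq:Psi} gives $\|V-V_0\|_W^2\ll\eps_1^2\,\E(\cA/W)$. Completing the square shows that, pointwise,
$$
\frac{|D|^2}{|D|^2+s}\ge2\Re(DV)-(|D|^2+s)|V|^2 .
$$
The right side is a polynomial of height at most $N^2H^2$. Hence, by \eqref{eq:orth},
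$$
\av{\frac{|D|^2}{|D|^2+s}}\ge\E\big(2\Re(DV)-W|V|^2\big)=\E\frac{|D|^2}{W}-\|V-V_0\|_W^2 .
$$
By \eqref{eq:int},
$$
\av{|D|^q}\ge\E\big(|D|^2\cA^{k-1}\big)-O(\eps_1^2)\,\E\cA^k .
$$
H\"older's inequality gives $\E|D|^q\le(\E|D|^2\cA^{k-1})^k(\E\cA^k)^{1-k}$. With \eqref{eq:Amean}, we conclude that $\av{|D|^q}\ge\big((1+\eps_1)^{1-1/k}-O(\eps_1^2)\big)\E|D|^q$. This proves (i).

\emph{Proof of} (ii). Put $U_0=\cA/W$ and $U=\Psi U_0$. By \eqref{eq:Agrad}, $|\nabla_jU_0|\le2B_js\cA/W^2$. So \eqref{eq:Psi} gives $\|U-U_0\|_W^2\ll\eps_1^2\,s\,\E(\cA/W)$. For $x\ge0$ we have the identity
$$
|U|^2+\frac xs|1-U|^2=\frac x{x+s}+\frac{x+s}s\Big|U-\frac x{x+s}\Big|^2 .
$$
The polynomial $U$ depends only on the primes on which $u$ depends, and the mean of $|D|^2$ over the other primes is $|u|^2\le\cA$. Use the identity with $x=|D|^2$, then \eqref{eq:orth}, and then the identity with $x=\cA$. This gives
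$$
\av{\frac{|D|^2}{|D|^2+s}}\le\E\Big(|U|^2+\frac{\cA}s|1-U|^2\Big)\le\big(1+O(\eps_1^2)\big)\E\frac{\cA}{\cA+s}.
$$
Now (ii) follows from \eqref{eq:int} and \eqref{eq:Amean}.
\end{proof}

\section{PROOF OF LEMMA \ref{lem:bern}}

We may assume that $d$ is an integer.

(i) Arestov \cite{Are} proved that $\|S'\|_q\le d\|S\|_q$ for all $q>0$ and every trigonometric polynomial $S$ of degree at most $d$ in one variable. This extends to vector polynomials, because $|x|^q$ is a constant multiple of the $q$-th absolute moment of the inner product of $x$ with a standard complex Gaussian vector.

Choose signs $\sigma_p=\pm1$ for $p\in\cP_j$, and put $\sigma_p=0$ otherwise. For each $\vartheta$, the function $x\mapsto v(\vartheta+x\sigma)$ is a trigonometric polynomial of degree at most $d$. Averaging Arestov's inequality over $\vartheta$ gives
$$
\E\Big|\sum_{p\in\cP_j}\sigma_p\partial_pv\Big|^q\le d^q\,\E|v|^q .
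$$
Average over the signs and apply Khintchine's inequality in Hilbert space. This proves (i).

(ii) By appending a constant coordinate to $v$, and letting it tend to $0$ at the end, we may assume that $v$ does not vanish for any complex values of the $X(p)$. Let $v_\zeta$ be the result of replacing $X(p)$ by $\zeta X(p)$ for all $p\in\cP_j$. Since $\zeta^dv_{1/\zeta}$ is a polynomial in $\zeta$, subharmonicity gives $\E|v_x|^q\le x^{qd}\,\E|v|^q$ for $x\ge1$. Hence
\begin{equation}\label{eq:radial}
\frac{\partial}{\partial x}\E|v_x|^q\Big|_{x=1}\le qd\,\E|v|^q .
\end{equation}
The left side is the sum over $p\in\cP_j$ of the mean radial derivative of $|v|^q$ in the variable $z=X(p)$. With the other variables fixed, $v=\alpha+\beta z$, where $|\beta|=|\partial_pv|$. Direct differentiation gives
$$
\Delta_z|\alpha+\beta z|^q\ge q^2|\beta|^2|\alpha+\beta z|^{q-2}.
$$
Put $V=|v|+2\max_{p\in\cP_j}|\partial_pv|$. For every $X(p)$ on the circle and every $z$ in the unit disc, $|\alpha+\beta z|\le V$. By Green's formula, the $p$-th term on the left of \eqref{eq:radial} is therefore at least $\frac12q^2\,\E(|\partial_pv|^2V^{q-2})$. Thus $\E(|\nabla_jv|^2V^{q-2})\le(d/k)\E V^q$, and by H\"older's inequality,
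$$
\E|\nabla_jv|^q\le\big(\E|\nabla_jv|^2V^{q-2}\big)^k(\E V^q)^{1-k}\le(d/k)^k\,\E V^q .
$$
This proves (ii). \qed

\section{PROOF OF THEOREM \ref{thm:main}}\label{sec:main}

For $f\in\cM$, the hypotheses \eqref{eq:mertens} and \eqref{eq:growth} give, by partial summation,
\begin{equation}\label{eq:primes}
\sum_{p\in\cP_j}\frac{|f(p)|^2}p\ll1,\qquad\sum_{p\le y}\frac{|f(p)|^2\log p}p\ll\log y,\qquad\sum_p\frac{|f(p)|^3}{p^{3/2}}<\infty .
\end{equation}
Let $\cQ(y)$ be the set of square-free integers with no prime factor above $y$.

\begin{lem}\label{lem:sum}
Let $f\in\cM$ and $c,\eps>0$. For $y\ge2$,
$$
Z:=\sum_{n\in\cQ(y)}\frac{c^{\omega(n)}|f(n)|^2}{n}\asymp(\log y)^{cN_f}.
$$
There are $\delta_0\in(0,1)$ and $R_0\ge1$ such that, if $y=N^{\delta_0}$, the terms with $n>\sqrt N$ or $n\notin\cR(N,R_0)$ contribute at most $\eps Z$.
\end{lem}

\begin{proof}
Put $x_p=c|f(p)|^2/p$. Then $Z=\prod_{p\le y}(1+x_p)$ and $\sum x_p^2<\infty$, which gives the first assertion. Divided by $Z$, the summands form the law of a random square-free $n$, in which the primes $p\le y$ occur independently with probabilities $x_p/(1+x_p)$. By \eqref{eq:primes}, the mean of $\log n$ is $O(\delta_0\log N)$, and the mean of $2^{\Omega_j(n)}$ is $O(1)$. By Markov's inequality, the excluded terms have probability $\ll\delta_0+\sum_j2^{-R_0j}$.
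\end{proof}

On square-free integers, $1/\tau_{1/k}(n)=k^{\omega(n)}$. So Theorem \ref{thm:helson}(a) and Lemma \ref{lem:sum}, with $c=k$, $\eps=\frac12$ and $R=R_0$, give the first assertion of Theorem \ref{thm:main}(a).

If $a$ is multiplicative and $k>\frac12$, put $\ell=\lceil k\rceil$ and $\kappa=k/\ell\in(\frac12,1]$. The series $F^\ell$ is admissible, and its coefficient at a square-free $n$ is $\ell^{\omega(n)}a(n)$. The same argument with $c=\kappa\ell^2$ gives
$$
M_k(T;F)=M_\kappa(T;F^\ell)\gg T(\log T)^{\kappa^2\ell^2N_f}=T(\log T)^{N_fk^2}.
$$

For part (b), Theorem \ref{thm:helson}(b) and Lemma \ref{lem:sum} give $M_k(T;F)\gg T(\log x)^{N_fk^2}$. This suffices, since $(9+2/k)k^2<4$ for $k\le\frac12$. Part (c) is the case $r=1$ of the theorem in the next section. \qed

\section{LINEAR COMBINATIONS OF EULER PRODUCTS}\label{sec:linear}

Linear combinations are treated in \cite[\S5]{GKT} under the assumption that $\Re\sum_{p\le x}f_i(p)\overline{f_j(p)}/p$ is bounded above for $i\ne j$. That assumption implies \eqref{eq:distinct} below, so the following theorem contains their result. Only $F$ itself is required to have a continuation.

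\begin{thm}\label{thm:linear}
Let $f_1,\dots,f_r\in\cM$ satisfy
\begin{equation}\label{eq:distinct}
\sum_p\frac{|f_i(p)-f_j(p)|^2}p=\infty\qquad(i\ne j),
\end{equation}
and put $N_*=\max_iN_{f_i}$. If $F(s)=\sum_ic_iL(s,f_i)$ is admissible, with all $c_i\ne0$, then for all $k>0$,
$$
M_k(T;F)\gg T(\log T)^{N_*k^2}.
$$
\end{thm}

Let $\ell=\lceil k\rceil$ and $\kappa=k/\ell$, and let $a_\ell(n)$ be the coefficients of $F^\ell$. We need two lemmas.

\begin{lem}\label{lem:linsum}
There is $R_0\ge1$ such that, for large $N$,
$$
\sum_{\substack{n\le\sqrt N\\ n\in\cR(N,R_0)}}\frac{|a_\ell(n)|^2}{n\,\tau_{1/\kappa}(n)}\gg(\log N)^{\kappa\ell^2N_*}.
$$
\end{lem}

\begin{proof}
For functions on the primes, put $(g,h)_y=\sum_{p\le y}g(p)\overline{h(p)}/p$ and $|g|_y^2=(g,g)_y$. By \eqref{eq:distinct}, the $f_i$ are distinct modulo the space of $h$ with $\sup_y|h|_y<\infty$. In this quotient, take an extreme point of the convex hull of those $f_i$ with $N_{f_i}=N_*$, and relabel it as $f_1$.

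For $\bi=(i_1,\dots,i_\ell)$, let $g_{\bi}$ be the multiplicative function on square-free integers with $g_{\bi}(p)=f_{i_1}(p)+\dots+f_{i_\ell}(p)$. Put $g=g_{(1,\dots,1)}$. For square-free $n$ we have $a_\ell(n)=\sum_{\bi}c_{i_1}\cdots c_{i_\ell}\,g_{\bi}(n)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:norms}
|g|_y^2-|g_{\bi}|_y^2\ge\ell\sum_{\nu=1}^{\ell}\big(N_*-N_{f_{i_\nu}}\big)\log\log y-O(1).
\end{equation}
If $\bi\ne(1,\dots,1)$, then
$$
2\big(|g|_y^2-\Re(g_{\bi},g)_y\big)=|g-g_{\bi}|_y^2+|g|_y^2-|g_{\bi}|_y^2\longrightarrow\infty\qquad(y\to\infty).
$$
Indeed, either the right side of \eqref{eq:norms} tends to infinity, or every $N_{f_{i_\nu}}$ equals $N_*$. In the second case $|g-g_{\bi}|_y\to\infty$, by the choice of $f_1$.

Take $Z$ and $y=N^{\delta_0}$ from Lemma \ref{lem:sum}, with $f=f_1$ and $c=\kappa\ell^2$. Then $Z\asymp\exp(\kappa|g|_y^2)$. Using $|1+z|\le\exp(\Re z+|z|^2/2)$ and \eqref{eq:primes}, we get
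$$
\sum_{n\in\cQ(y)}\frac{\kappa^{\omega(n)}a_\ell(n)\overline{g(n)}}n=\sum_{\bi}c_{i_1}\cdots c_{i_\ell}\prod_{p\le y}\Big(1+\frac{\kappa g_{\bi}(p)\overline{g(p)}}p\Big)=\big(c_1^\ell+o(1)\big)Z .
$$
By \eqref{eq:norms}, $\sum_{n\in\cQ(y)}\kappa^{\omega(n)}|a_\ell(n)|^2/n\ll Z$. So by Cauchy--Schwarz, the integers excluded in Lemma \ref{lem:sum} contribute $O(\sqrt\eps\,Z)$ to the last display. For small $\eps$, the other integers contribute $\gg Z$ in modulus. A second application of Cauchy--Schwarz shows that the sum in the lemma is $\gg Z$.
\end{proof}

\begin{lem}\label{lem:irreg}
Let $f\in\cM$, $0<k\le\frac12$ and $\eps>0$. If $R$ is large in terms of $f,k,\eps$, and $N\le T^{\delta}$ with $\delta=\delta(k,R)>0$ small, then
$$
D^*=\sum_{\substack{n\le N\\ n\notin\cR(N,R)}}\frac{f(n)}{\sqrt n}\,\eta\Big(\frac{\log n}{\log N}\Big)X(n)
$$
satisfies $\av{|D^*|^q}\le\eps(\log N)^{N_fk^2}$.
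\end{lem}

\begin{proof}
Implied constants in this proof are independent of $R$. Fix $1<\lambda<2^{1-2\theta}$. Then $\sum_p\sum_{m\ge2}\lambda^m|f(p^m)|^2p^{-m}$ converges: use the first condition in \eqref{eq:growth} for large $m$, and the second for the rest. Let $\mathcal N_j$ be the set of integers composed of primes in $\cP_j$. By \eqref{eq:primes}, there is $C_0$ such that
\begin{equation}\label{eq:rankin}
\sum_{n\in\mathcal N_j}\frac{\lambda^{\Omega(n)}|f(n)|^2}n\le C_0\qquad\text{for all }j .
\end{equation}

Put $L_p=\sum_{m\ge0}f(p^m)p^{-m/2}X(p)^m$. For all complex $z$,
$$
|1+z|^q=1+2k\Re z+k(k-1)\Re z^2+k^2|z|^2+O\big(\min(|z|^2,|z|^3)\big).
$$
For $z=L_p-1$ we have $\E z=\E z^2=0$. Hence
$$
\E|L_p|^q=1+\frac{k^2|f(p)|^2}p+O\Big(\frac{|f(p)|^3}{p^{3/2}}+\sum_{m\ge2}\frac{|f(p^m)|^2}{p^m}\Big),
$$
and the error terms are summable over $p$. Define
$$
E_i(s)=\sum_{\substack{n\in\mathcal N_i\\ \Omega(n)\le Ri}}\frac{f(n)X(n)}{n^{1/2+s}},\qquad G_j(s)=\prod_{i>j}E_i(s).
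$$
Since $q\le1$, \eqref{eq:rankin} gives $\E|E_i(0)|^q\le\prod_{p\in\cP_i}\E|L_p|^q+(C_0\lambda^{-i})^k$. By independence,
\begin{equation}\label{eq:G}
\E|G_j(0)|^q\ll(\log N)^{N_fk^2}.
\end{equation}

Write $D^*=\sum_jD^{(j)}$, where $D^{(j)}$ collects the $n$ for which $j$ is the largest index with $\Omega_j(n)>Rj$. Then $D^{(j)}=\sum_mX(m)D_m$. Here $m\le N$ runs over the integers composed of primes in $\cP_1\cup\dots\cup\cP_j$ with $\Omega_j(m)>Rj$. By \eqref{eq:mellin}, with $h=1/\log N$,
$$
D_m=\frac{f(m)}{2\pi\sqrt m}\int_{-\infty}^\infty\widetilde\eta(1+i\xi)\,m^{-h-ih\xi}\,G_j(h+ih\xi)\,d\xi .
$$
The function $|G_j|^q$ is bounded and subharmonic in $\Re s\ge0$. By \eqref{eq:peetre},
$$
|G_j(h+ih\xi)|^q\le2(1+\xi^2)\,\mathcal G,\qquad\text{where}\quad\mathcal G=\int_{-\infty}^\infty P_h(x)|G_j(ix)|^q\,dx .
$$
Thus $|D_m|\ll|f(m)|m^{-1/2}\mathcal G^{1/q}$. Rotation invariance gives $\E\mathcal G=\E|G_j(0)|^q$, and \eqref{eq:rankin} gives $\sum_m|f(m)|^2/m\le C_0^j\lambda^{-Rj}$. By \eqref{eq:G}, the vector $u=(D_m)_m$ therefore satisfies
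$$
\E|u|^q\ll(C_0\lambda^{-R})^{jk}(\log N)^{N_fk^2}.
$$
It is supported on $\cR(N,R)$ and depends only on the blocks $\cP_i$ with $i>j$. So Lemmas \ref{lem:bern}(i) and \ref{lem:transfer}(ii) give $\av{|D^{(j)}|^q}\le2\E|u|^q$. Sum over $j$, using $q\le1$, and take $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
If $k>\frac12$, then $\frac12<\kappa\le1$. Apply Theorem \ref{thm:helson}(a) to $F^\ell$ with exponent $\kappa$, and use Lemma \ref{lem:linsum}.

Now let $k\le\frac12$, so that $\ell=1$. Take $R\ge R_0$ and $N=T^\delta$, with $\delta=\delta(k,R)$ small. Let $D$ be the part of $F_N$ supported on $\cR(N,R)$. Lemmas \ref{lem:bern}(i), \ref{lem:transfer}(i), \ref{lem:HK} and \ref{lem:linsum} give
$$
\av{|D|^q}\ge\tfrac12\E|D|^q\ge c(\log N)^{N_*k^2},
$$
with $c>0$ independent of $R$. Apply Lemma \ref{lem:irreg} to each $f_i$, and fix $R$ so large that $\av{|F_N-D|^q}\le\frac c2(\log N)^{N_*k^2}$. Since $q\le1$, it follows that $\av{|F_N|^q}\ge\frac c2(\log N)^{N_*k^2}$. Lemma \ref{lem:trunc} completes the proof.
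\end{proof}

\section{PROOFS OF COROLLARIES}

\begin{proof}[Proof of Corollary \ref{cor:aut}]
In \cite[\S6]{GKT} it is shown that Hypothesis H implies \eqref{eq:growth} and \eqref{eq:mertens} for $f=\lambda_\pi$, with $N_f=1$. Hypothesis H holds for every $d$ by \cite{Jiang}. Now apply Theorem \ref{thm:main}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ded}]
Let $f_i$ be the coefficients of $\zeta_{K_i}$. They are bounded by $\tau_{[K_i:\mathbb Q]}$, so \eqref{eq:growth} holds. For $p$ unramified in $L$, $f_i(p)$ is the value at Frobenius of the permutation character $\chi_i$ of $G/H_i$. The Chebotarev density theorem gives \eqref{eq:mertens}, with $N_{f_i}$ equal to the mean square of $\chi_i$, namely $\#H_i\backslash G/H_i$. The $\chi_i$ are distinct because the zeta functions are, so the same theorem gives \eqref{eq:distinct}. The series $F$ is non-zero by Lemma \ref{lem:linsum}, whose proof does not use admissibility. It is therefore admissible, and Theorem \ref{thm:linear} applies.
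\end{proof}

\end{document}
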